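# A short proof of Bonart's reconstruction theorem for rational motivic spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonart showed that special enriched motivic spaces with rational Milnor–Witt transfers model the connective and the very effective rational motivic spectra. We give a short proof in the derived category. Its main point is that every value of a special functor is a retract of an object built from a single value on a power of $\mathbb G_m$. The rest is the Yoneda lemma and a shift. We also show by example that the excision axiom must be read in the stable sense, which is how the original proof uses it.

## 1. Introduction

### 1.1. The statement

Throughout, $k$ is a perfect field of characteristic different from 2, possibly finite. The letters $U,Y$ usually denote smooth separated $k$-schemes of finite type.

Let $\mathcal A=\widetilde{\mathrm{Cor}}\otimes\mathbb Q$ be the category of rational finite Milnor–Witt correspondences, and let $\mathcal C$ be its idempotent completion. Let $\mathcal V$ be the closed symmetric monoidal category of Nisnevich sheaves with $\mathcal A$-transfers. The rule $h(U)=\mathcal A(-,U)_{\mathrm{nis}}$ defines a tensor functor $h:\mathcal C\to\mathcal V$, which we often omit from the notation. Write
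$$\mathbb G_m=\mathrm{pt}\oplus G,\qquad G^n=G^{\otimes n},\qquad \Omega=\underline{\mathrm{Hom}}(G,-).$$
Complexes are graded homologically. For complexes of sheaves, *quasi-isomorphism*, *acyclic* and *connective* refer to homology sheaves.

Let $\mathcal Sm$ be the $\mathcal V$-category of smooth schemes, with morphism objects $\underline{\mathrm{Hom}}(hU,hY)$. Let $\mathcal B=[\mathcal Sm,\mathcal V]$ be the category of enriched functors. It is a Grothendieck category in which kernels, cokernels and sums are computed objectwise [AG].

Each $F\in\mathcal B$ gives an additive functor on $\mathcal C$. The composite
$$X\to\underline{\mathrm{Hom}}(Y,X\otimes Y)\to\underline{\mathrm{Hom}}(F(Y),F(X\otimes Y))$$
gives the *strength*
$$\lambda_{X,Y}:X\otimes F(Y)\to F(X\otimes Y),\qquad X,Y\in\mathcal C .$$
It is natural in $X$, enriched natural in $Y$, unital and associative [Ko]. All this applies degreewise to complexes in $\mathcal B$.

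**Definition.** A complex $F$ in $\mathcal B$ is *special* if the following hold.

- **(S1)** The homology presheaves of each $F(U)$ are $\mathbb A^1$-invariant.
- **(S2)** Each map $F(U)\to\Omega F(G\otimes U)$ adjoint to $\lambda_{G,U}$ is a quasi-isomorphism.
- **(S3)** Each map $F(U\times\mathbb A^1)\to F(U)$ is a quasi-isomorphism.
- **(S4)** $F$ takes every elementary Nisnevich square $(U',U,Y',Y)$ to a homotopy cartesian square of unbounded complexes. That is, the total complex of $F(U')\to F(U)\oplus F(Y')\to F(Y)$ is acyclic.

Condition (S2) passes to direct summands, so it also holds with $G^n\otimes U$ in place of $U$.

An *enriched motivic space* is a simplicial object of $\mathcal B$, which we identify with its normalized complex. By Dold–Kan and truncation, the homotopy category of these spaces for objectwise local equivalences is the connective part of $D(\mathcal B)$. Let $\mathrm{Spc}\subset D(\mathcal B)$ be the full subcategory of special complexes concentrated in degrees $\ge0$.

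Let $\widehat\Delta^n_K$ be the semilocalization of the algebraic simplex $\Delta^n_K$ at its vertices. An object $F\in\mathrm{Spc}$ is *very effective* if the total complex of $F(G\otimes U)(\widehat\Delta^\bullet_K)$ is acyclic for all $U$ and all finitely generated fields $K/k$. By Eilenberg–Zilber, this says that the diagonal of the corresponding bisimplicial group is contractible. These objects form the full subcategory $\mathrm{Spc}^{\mathrm{veff}}$.

Evaluation gives a $G$-spectrum of complexes
$$\mathrm{ev}\,F=\bigl(F(G^n),\ \lambda_{G,G^n}\bigr)_{n\ge0}.$$
The $(S^1,\mathbb G_m)$-evaluation of a space $\mathcal X$ has terms $\mathcal X(G^n)\otimes\widetilde{\mathbb Z}[S^m]$. Thus $\mathrm{ev}_{S^1,\mathbb G_m}\cong\mathcal U\circ\mathrm{ev}$, where $\mathcal U$ forgets transfers and takes Eilenberg–Mac Lane spectra levelwise.

A motivic spectrum is *connective* if its sheaves $\pi^{\mathbb A^1}_{p,q}$ vanish for $p<q$. It is *effective* if it lies in the localizing subcategory generated by the $\Sigma^\infty U_+$. It is *very effective* if it is both.

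**Theorem A** (Bonart [Bo1, Theorems 9.2 and 9.4]). *The functor $\mathrm{ev}_{S^1,\mathbb G_m}$ induces equivalences*
$$\mathrm{Spc}\xrightarrow{\ \sim\ }SH(k)_{\mathbb Q,\ge0},\qquad \mathrm{Spc}^{\mathrm{veff}}\xrightarrow{\ \sim\ }SH^{\mathrm{veff}}(k)_{\mathbb Q}.$$

**On the excision axiom.** The wording of [Bo1, Definition 2.1] asks for a homotopy cartesian square of simplicial sheaves. In [Bo1, Proposition 5.2] this is identified with (S4), and (S4) is what the proof there uses. It is also the form of the axiom in [GPØ, Axioms 1.1], on which the definition is modelled. The two conditions are not equivalent. Section 7 shows that both assertions of Theorem A can fail under the weaker one.

### 1.2. Previous work and what is new

Garkusha, Panin and Østvær [GPØ] proved a related theorem for framed motivic $\Gamma$-spaces. There the morphisms are by definition those of the associated bispectra, whereas in Theorem A full faithfulness must be proved.

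The only proof of Theorem A that we know is Bonart's, spread over [Bo1] and [Bo2]. It proceeds through:

1. model structures satisfying the monoid axiom, and the induced model structures on enriched functors;
2. a separate reconstruction theorem for functors on the powers of $\mathbb G_m$, and the recollements of Garkusha–Jones;
3. a generalized Röndigs–Østvær theorem, obtained by extending functors to all finitely presented motivic spaces;
4. a comparison with framed $\Gamma$-spaces and framed bispectra, for the very effective part.

The proof below uses none of these steps and no result of [Bo1] or [Bo2]. We extend a special functor only to bounded complexes of correspondences, which is done by taking total complexes. One composite of four maps then shows that
$$F(U)\ \text{ is a retract of }\ \mathbf R\Omega^n\bigl(M(U)\otimes^{\mathbf L}F(G^n)\bigr)$$
for some $n$, where $M(U)$ is the motive of $U$. Hence evaluation detects both zero objects and connectivity. The equivalence then follows from the Yoneda lemma for the functors $U\mapsto M(U\times Y)$. Along the way we reprove the main theorem of [Bo2] for our category $\mathcal A$ (Theorem B).

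The deep inputs are those of the original proof: strict homotopy invariance, cancellation, Riou's duality theorem, Garkusha's comparison theorem and the effectivity criterion. We also use two basic facts about transfers, (F2) and (F3) below. None of these inputs concerns enriched functors on $\mathcal Sm$.

The idea of controlling an enriched functor by duality is due to Röndigs and Østvær [RØ]. Our retraction adapts one half of the folklore argument that a lax module functor over a rigid tensor category is strong.

## 2. Background on motives

We use the following known results.

**(F1) Effective motives** [DF, §3], [CD1]. The category $\mathrm{Ch}(\mathcal V)$ has a monoidal model structure whose weak equivalences are the quasi-isomorphisms. Bounded complexes over $\mathcal C$ are cofibrant, and sections of fibrant complexes compute Nisnevich hypercohomology.

A complex is *local* if its hypercohomology is $\mathbb A^1$-invariant, or equivalently if its homology sheaves are. Local complexes form the localizing subcategory $DM^{\mathrm{eff}}\subset D(\mathcal V)$. Call a complex *invariant* if its homology presheaves are $\mathbb A^1$-invariant. Invariant complexes are local.

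The Suslin complex $C_*A=\mathrm{Tot}^{\oplus}\underline{\mathrm{Hom}}(\Delta^\bullet,A)$ is invariant, and $A\to C_*A$ is the reflection of $D(\mathcal V)$ onto $DM^{\mathrm{eff}}$. Put $M(U)=C_*h(U)$. The tensor product $\otimes^{\mathbf L}$ of $DM^{\mathrm{eff}}$ is $C_*$ of the derived tensor product. The functor $G\otimes^{\mathbf L}-$ has right adjoint $\mathbf R\Omega$.

**(F2) Injectivity** [BF, Corollary 3.3], [DK, §5]. Let $N$ be an $\mathbb A^1$-invariant presheaf with $\mathcal A$-transfers. Then $N(S)\to N(k(S))$ is injective if $S$ is a semilocalization of a smooth connected scheme. The same holds if $S=\mathbb G_{m,K}$ with $K/k$ finitely generated.

**(F3) Geometric motives** [DF, §3.2]. Let $\mathcal T$ be the Verdier quotient of $K^b(\mathcal C)$ by the thick subcategory generated by the complexes $U\times\mathbb A^1\to U$ and the complexes $U'\to U\oplus Y'\to Y$ of elementary Nisnevich squares. Then $\mathcal T$ is a tensor triangulated category, and $M:\mathcal T\to DM^{\mathrm{eff}}$ is a fully faithful tensor functor.

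**(F4) Stabilization and cancellation** [DF, §3.3], [FØ], [Ho]. Let $DM$ be the stable homotopy category of $G$-spectra of complexes. The tensor functor $\Sigma^\infty:DM^{\mathrm{eff}}\to DM$ is fully faithful, makes $G$ invertible, and has a right adjoint $\Omega^\infty$. The objects $G^{-j}\otimes\Sigma^\infty M(Y)$, $j\geq 0$, are compact generators of $DM$.

Call $E$ an *$\Omega$-spectrum* if each $E_n$ is local and each $E_n\to\mathbf R\Omega E_{n+1}$ is an isomorphism. In that case $\Omega^\infty(G^n\otimes E)\cong E_n$ naturally. The shift of $\Omega$-spectra, $(sE)_n=E_{n+1}$, defines an autoequivalence $s$ of $DM$.

**(F5) Duality** (Riou [LYZ, Corollary B.2]). Each $\Sigma^\infty U_+$ is strongly dualizable in $SH(k)[1/p]$, where $p$ is the exponential characteristic. Hence so is its image $\Sigma^\infty M(U)$ in $DM$.

**(F6) Comparison** [Ga, Theorem 5.5]. The functor $\mathcal U:DM\to SH(k)_{\mathbb Q}$ is an equivalence. Its left adjoint is a tensor functor taking $\Sigma^\infty U_+$ to $\Sigma^\infty M(U)$.

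**(F7) Effectivity** [BF, Theorem 4.4]. A spectrum $E\in SH(k)$ is effective if and only if $(E\wedge\mathbb G_m^{\wedge n})(\widehat\Delta^\bullet_K)\simeq0$ for all $n\ge1$ and all finitely generated $K/k$. The notation means the realization of the simplicial spectrum of derived sections.

Some of these sources assume that $k$ is infinite. If $k$ is finite, the Witt groups of all its field extensions are torsion, so $\mathcal A=\mathrm{Cor}\otimes\mathbb Q$. Then (F1)–(F4) are Voevodsky's theory [VSF], [Vo], [CD1], and (F6) is in [CD2, §§16.1–16.2]. Results (F5) and (F7) are stated for all perfect fields.

**Lemma 1.** *Let $A$ be an invariant complex.*

1. *If the sheaf $H_i(A)$ is zero, then so is $H_i(\Omega A)$.*
2. *$\Omega A$ computes $\mathbf R\Omega A$, and $A(S)$ computes $\mathbf R\Gamma(S,A)$ for semilocal $S$ as in (F2).*

*Proof.* Let $N$ be an $\mathbb A^1$-invariant presheaf with transfers such that $N_{\mathrm{nis}}=0$. Then $N$ vanishes on fields. By (F2) it vanishes on each semilocal $S$ and on each $\mathbb G_{m,K}$. So the summand $\Omega N$ of $N(\mathbb G_m\times-)$ vanishes on fields, and (F2) gives $(\Omega N)_{\mathrm{nis}}=0$.

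The functor $\Omega$ is exact on presheaves. For (1), apply the above to the $i$-th homology presheaf of $A$. For (2), take a fibrant replacement $A\to A^f$. Since $A$ is local, $A^f$ is invariant. The cone is therefore invariant and acyclic, and we apply the above to its homology presheaves. ∎

In particular $\mathbf R\Omega=\Omega C_*$ on $DM^{\mathrm{eff}}$, and this functor commutes with truncation.

## 3. Special complexes and the shift

The functors $\underline{\mathrm{Hom}}(X,-)$ are enriched, so $C_*$ and $\Omega$ act objectwise on complexes in $\mathcal B$. By (F1) and Lemma 1, both $C_*$ and $\Omega C_*$ preserve quasi-isomorphisms.

Let $\mathcal S\subset D(\mathcal B)$ be the full subcategory of complexes $F$ that have local values, satisfy (S3) and (S4), and for which every map
$$F(U)\longrightarrow\Omega C_*F(G\otimes U)=\mathbf R\Omega F(G\otimes U)\tag{1}$$
is a quasi-isomorphism. This subcategory is localizing, because $\Omega$ and $C_*$ commute with shifts, cones and sums.

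By Lemma 1, special complexes lie in $\mathcal S$. Conversely, for $F\in\mathcal S$ the isomorphic object $C_*F$ is special. So $\mathcal S$ consists of the objects isomorphic to special complexes. In particular, imposing (S1) and (S2) on fibrant replacements of the values would give the same isomorphism classes.

Evaluation is a triangulated functor $\mathrm{ev}:\mathcal S\to DM$ that preserves sums. By (1) its values are $\Omega$-spectra, so
$$\Omega^\infty(G^n\otimes\mathrm{ev}\,F)\cong F(G^n)\qquad(n\ge0).\tag{2}$$

For $X\in\mathcal C$ put $T_XF=F(-\otimes X)$. This operation preserves special complexes. It defines a triangulated endofunctor of $\mathcal S$ that preserves sums.

**Lemma 2.** *$T_G$ is an autoequivalence of $\mathcal S$, and $\mathrm{ev}\circ T_G=s\circ\mathrm{ev}$.*

*Proof.* The formula holds by definition.

If $F$ is special, then so is $\Omega F$. Indeed, $\Omega$ preserves invariant complexes and, by Lemma 1, quasi-isomorphisms between them. This gives (S1), (S3) and (S4). The map (S2) for $\Omega F$ is $\Omega$ of the map (S2) for $F$, followed by the interchange of the two copies of $\Omega$.

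Hence $\Omega C_*$ is an endofunctor of $\mathcal S$, and it commutes with $T_G$. The maps (1), followed by the symmetry $G\otimes U\cong U\otimes G$, are enriched natural in $U$. They give a natural isomorphism
$$F\xrightarrow{\ \sim\ }\Omega C_*T_GF=T_G\,\Omega C_*F.$$
So $\Omega C_*$ is inverse to $T_G$. ∎

## 4. The retraction

By (F3) and (F4), we may regard $\mathcal T$ as a full tensor subcategory of both $DM^{\mathrm{eff}}$ and $DM$.

**Lemma 3.** *For every $U$ there are $n\ge0$, an object $D\in\mathcal T$, and maps $c:G^n\to U\otimes D$ and $e:D\otimes U\to G^n$ in $\mathcal T$ such that*
$$\theta=(1\otimes e)(c\otimes1):G^n\otimes U\to U\otimes G^n$$
*is an isomorphism.*

*Proof.* By (F5), $U$ has a dual $U^\vee$ in $DM$. It is compact because the unit is compact. So it lies in the thick subcategory generated by finitely many of the generators $G^{-j}\otimes Y$. For large $n$, the object $U^\vee\otimes G^n$ therefore lies in the thick closure of $\mathcal T$. That is, it is a retract of some $D\in\mathcal T$.

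Tensor the coevaluation and evaluation of $U$ with $G^n$, and compose them with the inclusion into $D$ and the retraction from $D$ respectively. This gives $c$ and $e$, which lie in $\mathcal T$ by fullness. By the triangle identity, $\theta$ is the symmetry. ∎

**Proposition 4.** *For $F\in\mathcal S$ and $U,n$ as in Lemma 3, the object $F(U)$ is a retract of $\mathbf R\Omega^n\bigl(U\otimes^{\mathbf L}F(G^n)\bigr)$ in $DM^{\mathrm{eff}}$.*

*Proof.* For a bounded complex $L$ over $\mathcal C$, put $F(L)=\mathrm{Tot}\,F(L_\bullet)$. This defines a triangulated functor $K^b(\mathcal C)\to DM^{\mathrm{eff}}$. By (S3) and (S4) it factors through $\mathcal T$.

The strength totalizes to natural associative chain maps $K\otimes F(L)\to F(K\otimes L)$. Precompose these with the canonical map from the derived to the ordinary tensor product, which is also natural and associative, and apply $C_*$. We obtain associative maps
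$$\lambda_{K,L}:K\otimes^{\mathbf L}F(L)\to F(K\otimes L)$$
in $DM^{\mathrm{eff}}$. They are natural for chain maps in $K$ and $L$. They are therefore natural on $\mathcal T\times\mathcal T$, since every morphism of $\mathcal T$ is a fraction of chain maps.

Consider the composite
$$G^n\otimes^{\mathbf L}F(U)\xrightarrow{c\otimes1}U\otimes^{\mathbf L}D\otimes^{\mathbf L}F(U)\xrightarrow{1\otimes\lambda}U\otimes^{\mathbf L}F(D\otimes U)\xrightarrow{1\otimes F(e)}U\otimes^{\mathbf L}F(G^n)\xrightarrow{\lambda}F(U\otimes G^n).$$
By naturality and associativity it equals
$$F(1\otimes e)\circ\lambda_{U\otimes D,U}\circ(c\otimes1)=F(\theta)\circ\lambda_{G^n,U}.$$
Its adjoint $F(U)\to\mathbf R\Omega^nF(U\otimes G^n)$ is therefore the $n$-fold iterate of (1), followed by $\mathbf R\Omega^nF(\theta)$. This is an isomorphism. By construction it factors through $\mathbf R\Omega^n(U\otimes^{\mathbf L}F(G^n))$. ∎

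**Corollary 5.** *Let $F\in\mathcal S$.*

1. *If $\mathrm{ev}\,F=0$, then $F=0$.*
2. *If every $F(G^n)$ is connective, then every $F(U)$ is connective.*

*Proof.* The first statement follows from (2) and Proposition 4.

For the second, a connective complex $A$ has a cofibrant resolution by sums of sheaves $h(Y)$ in degrees $\ge0$. Tensoring with $h(U)$ and applying $C_*$ keeps it in degrees $\ge0$. So $U\otimes^{\mathbf L}A$ is connective. By Lemma 1, $\mathbf R\Omega$ also preserves connectivity. Now apply Proposition 4. ∎

## 5. Evaluation is an equivalence

For a smooth scheme $Y$, let $P_Y$ be the complex in $\mathcal B$ given by
$$P_Y(U)=C_*h(U\times Y)=M(U\times Y).$$
It satisfies (S3) and (S4) by (F3), and (1) is a quasi-isomorphism by cancellation (F4). Hence $P_Y\in\mathcal S$. By construction, $\mathrm{ev}\,P_Y=\Sigma^\infty M(Y)$.

**Lemma 6.** *For every $F\in\mathcal S$, the map*
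$$\mathrm{ev}:\mathrm{Hom}_{\mathcal S}(P_Y,F)\to\mathrm{Hom}_{DM}(\mathrm{ev}\,P_Y,\mathrm{ev}\,F)$$
*is bijective.*

*Proof.* The functor $h=\mathcal Sm(\mathrm{pt},-)$ is representable. By the enriched Yoneda lemma, $A\mapsto h(-)\otimes A$ is left adjoint to $F\mapsto F(\mathrm{pt})$ on complexes.

The right adjoint preserves all quasi-isomorphisms. The left adjoint preserves quasi-isomorphisms between cofibrant complexes, by (F1) applied objectwise. So cofibrant replacement in $\mathrm{Ch}(\mathcal V)$ gives an adjunction of derived categories. This needs no model structure on $\mathrm{Ch}(\mathcal B)$; see [Ri, §2.2]. Since $h(Y)$ is cofibrant,
$$\mathrm{Hom}_{D(\mathcal B)}(h(-\times Y),F)\cong\mathrm{Hom}_{D(\mathcal V)}(h(Y),F(\mathrm{pt})).$$

On $D(\mathcal B)$, both natural maps $C_*\to C_*C_*$ are isomorphisms, since they are so objectwise. Thus $C_*$ is the reflection onto the complexes with local values. As $F$ has local values, evaluation at $\mathrm{pt}$ gives a bijection
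$$\mathrm{Hom}_{\mathcal S}(P_Y,F)\cong\mathrm{Hom}_{DM^{\mathrm{eff}}}(M(Y),F(\mathrm{pt})).$$
By (2), this bijection is the map of the lemma followed by the adjunction isomorphism
$$\mathrm{Hom}(\Sigma^\infty M(Y),\mathrm{ev}\,F)\cong\mathrm{Hom}(M(Y),\Omega^\infty\mathrm{ev}\,F).$$
So the map of the lemma is bijective. ∎

**Theorem B.** *The functor $\mathrm{ev}:\mathcal S\to DM$ is an equivalence.*

*Proof.* Let $\mathcal P\subset\mathcal S$ consist of the objects $P$ such that $\mathrm{ev}$ is bijective on $\mathrm{Hom}(P,F)$ for all $F\in\mathcal S$. This is a localizing subcategory. By Lemmas 2 and 6, it contains all $T_G^{-j}P_Y$.

On $\mathcal P$ the functor $\mathrm{ev}$ is fully faithful, triangulated and preserves sums. Its essential image is therefore a localizing subcategory of $DM$ containing all $s^{-j}\Sigma^\infty M(Y)$, $j\ge0$. These objects are compact, and graded maps from them to an $\Omega$-spectrum $E$ compute the hypercohomology of all the $E_j$. So they generate $DM$, and $\mathrm{ev}:\mathcal P\to DM$ is an equivalence.

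Given $F\in\mathcal S$, choose $P\in\mathcal P$ and an isomorphism $\mathrm{ev}\,P\cong\mathrm{ev}\,F$. By the definition of $\mathcal P$, it lifts to a map $P\to F$. The cone of this map is zero by Corollary 5(1). Hence $\mathcal P=\mathcal S$. ∎

## 6. Proof of Theorem A

By Theorem B and (F6), $\mathcal U\circ\mathrm{ev}:\mathcal S\to SH(k)_{\mathbb Q}$ is an equivalence. It remains to identify the images of the two full subcategories. Let $F\in\mathcal S$ and $E=\mathcal U\,\mathrm{ev}\,F$.

**Connective objects.** By (2), for $n\ge0$ we have
$$\pi^{\mathbb A^1}_{i-n,-n}(E)=H_i\bigl(F(G^n)\bigr),\qquad \pi^{\mathbb A^1}_{i+n,n}(E)=H_i\bigl(\mathbf R\Omega^nF(\mathrm{pt})\bigr).$$
If $F\in\mathrm{Spc}$, these sheaves vanish for $i<0$, the second by Lemma 1. So $E$ is connective.

Conversely, suppose that $E$ is connective. Then all $F(G^n)$ are connective, and so are all $F(U)$ by Corollary 5(2). Hence $F$ is isomorphic to $C_*\tau_{\ge0}F$, which is special and concentrated in degrees $\ge0$. This proves the first equivalence.

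**Very effective objects.** Now let $F\in\mathrm{Spc}$. By (2) and Lemma 1(2), criterion (F7) reads
$$E\text{ is effective}\iff \mathrm{Tot}\,F(G^n)(\widehat\Delta_K^\bullet)\text{ is acyclic for all }n\ge1\text{ and all }K.\tag{3}$$
If $F$ is very effective, the right side holds, because $G^n$ is a summand of $G\otimes\mathbb G_m^{\times(n-1)}$.

Conversely, suppose that $E$ is effective. By Theorem B and (F6), this means that $F$ lies in the localizing subcategory of $\mathcal S$ generated by the $P_Y$. The functor $T_U$ preserves this subcategory, since $T_UP_Y=P_{U\times Y}$. So $\mathcal U\,\mathrm{ev}\,T_UF$ is effective for every $U$.

Applying (3) to $T_UF$ with $n=1$ shows that $\mathrm{Tot}\,F(G\otimes U)(\widehat\Delta^\bullet_K)$ is acyclic. Thus $F$ is very effective. This proves the second equivalence. ∎

## 7. Why excision must be stable

This section is not needed for the proof. It justifies our reading of the excision axiom.

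Let (S4⁻) be the condition that Nisnevich squares go to homotopy cartesian squares of simplicial sheaves. It says that
$$F(U')\to\tau_{\ge0}\,\mathrm{fib}\bigl(F(U)\oplus F(Y')\to F(Y)\bigr)$$
is a quasi-isomorphism. For connective $F$, condition (S4) requires in addition that $H_0F(U)\oplus H_0F(Y')\to H_0F(Y)$ be an epimorphism of sheaves.

**Proposition 7.** *Let $k=\mathbb R$. If (S4) is replaced by (S4⁻), then neither functor in Theorem A is faithful.*

*Proof.* Let $W\neq0$ be the rational Witt sheaf. Consider the connective spectrum $(W,W,\dots)$ given by the Witt homotopy module. It lies in the minus part of $SH(k)_{\mathbb Q}$, where the Hopf map $\eta$ is invertible (see [Ga, §3]). By Theorem A it comes from a special $F$ with $F(G^n)\simeq W[0]$ for all $n$. Put
$$F'=C_*\tau_{\ge0}(F[-1]).$$

Truncation preserves local complexes, commutes with $\mathbf R\Omega$, and turns homotopy cartesian squares into homotopy cartesian squares of connective complexes. So $F'$ satisfies (S1), (S2), (S3) and (S4⁻).

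Every $F'(G^n)$ is acyclic, so $\mathrm{ev}\,F'=0$. On the other hand, (S3) and (S4) for the standard cover of $\mathbb P^1$ give
$$F(\mathbb P^1)\simeq F(\mathrm{pt})\oplus F(G)[1].$$
Hence $F'(\mathbb P^1)\simeq W$, and $F'\ne0$.

Finally, $F'$ is very effective. The plus–minus decomposition comes from an idempotent of $GW(k)_{\mathbb Q}=\mathrm{End}(h(\mathrm{pt}))$, so it splits every object of $\mathcal B$ naturally. The plus part of $F$ is acyclic by Corollary 5(1), and hence so is that of $F'$. Thus each $\Omega$-spectrum $\mathrm{ev}\,T_UF'$ lies in the minus part. Every object there is effective, because $\eta$ identifies $G$ with the unit. Now (F7) and Lemma 1(2) show that $\mathrm{Tot}\,F'(G\otimes U)(\widehat\Delta_K^\bullet)$ is acyclic. ∎

## References

- **[AG]** H. Al Hwaeer, G. Garkusha, *Grothendieck categories of enriched functors*, J. Algebra 450 (2016), 204–241.
- **[BF]** T. Bachmann, J. Fasel, *On the effectivity of spectra representing motivic cohomology theories*, arXiv:1710.00594; also in [MW].
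- **[Bo1]** P. Bonart, *Rational enriched motivic spaces*, J. Algebra 657 (2024), 704–747. Numbering follows arXiv:2310.17354.
- **[Bo2]** P. Bonart, *Triangulated categories of big motives via enriched functors*, arXiv:2310.17349.
- **[CD1]** D.-C. Cisinski, F. Déglise, *Local and stable homological algebra in Grothendieck abelian categories*, Homology Homotopy Appl. 11 (2009), 219–260.
- **[CD2]** D.-C. Cisinski, F. Déglise, *Triangulated Categories of Mixed Motives*, Springer, 2019.
- **[DF]** F. Déglise, J. Fasel, *MW-motivic complexes*, arXiv:1708.06095; also in [MW].
- **[DK]** A. Druzhinin, H. Kolderup, *Cohomological correspondence categories*, Algebr. Geom. Topol. 20 (2020); arXiv:1808.05803.
- **[FØ]** J. Fasel, P. A. Østvær, *A cancellation theorem for Milnor–Witt correspondences*, in [MW].
- **[Ga]** G. Garkusha, *Reconstructing rational stable motivic homotopy theory*, Compos. Math. 155 (2019), 1424–1443.
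- **[GPØ]** G. Garkusha, I. Panin, P. A. Østvær, *Framed motivic Γ-spaces*, Izv. Math. 87 (2023), 1–28.
- **[Ho]** M. Hovey, *Spectra and symmetric spectra in general model categories*, J. Pure Appl. Algebra 165 (2001), 63–127.
- **[Ko]** A. Kock, *Strong functors and monoidal monads*, Arch. Math. 23 (1972), 113–120.
- **[LYZ]** M. Levine, Y. Yang, G. Zhao, *Algebraic elliptic cohomology theory and flops I*, with an appendix by J. Riou, Math. Ann. 375 (2019), 1823–1855.
- **[MW]** T. Bachmann, B. Calmès, F. Déglise, J. Fasel, P. A. Østvær, *Milnor–Witt Motives*, Mem. Amer. Math. Soc.; arXiv:2004.06634.
- **[Ri]** E. Riehl, *Categorical Homotopy Theory*, Cambridge Univ. Press, 2014.
- **[RØ]** O. Röndigs, P. A. Østvær, *Modules over motivic cohomology*, Adv. Math. 219 (2008), 689–727.
- **[Vo]** V. Voevodsky, *Cancellation theorem*, Doc. Math., Extra Volume Suslin (2010), 671–685.
- **[VSF]** V. Voevodsky, A. Suslin, E. Friedlander, *Cycles, Transfers, and Motivic Homology Theories*, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, Chapters 3 and 5.
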